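\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical growth for boundary uniqueness]
{Critical growth for boundary uniqueness of harmonic functions,
with an application to operator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical growth in the boundary uniqueness problem for
harmonic functions in the unit disc, for symmetric monotone approach
domains of at least polynomial width. No smoothness is assumed. For
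tangential domains of power type, Borichev and Tomilov determined the
order of the double logarithm of the critical majorant; we determine the
order of its logarithm. We also extend their resolvent description of
spectral subspaces from groups of at most quadratic growth to groups of
growth $\exp o(|t|^{1/2})$, and show that this rate is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero harmonic function in the unit disc $\D$ can tend to zero at
every boundary point within prescribed approach domains, but only if it
grows fast enough elsewhere. We ask how fast. For a real harmonic
function $u$ in $\D$ put
$$
M_r(u)=\max_{|z|=r}u(z),\qquad 0<r<1,
$$
and write $\log^+x=\log\max(x,1)$.

Following \cite{BT}, we call a continuous non-decreasing function
$h:[0,1]\to[0,\infty)$ with $h(0)=0$ an \emph{approach function}, and set
$$
\Delta^h=\{x+iy:|x|\le h(y),\ 0<y<1\}.
$$
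This set can be carried to the point $e^{i\varphi}$ by a M\"obius map or
by the exponential map:
$$
\Omega^h(\varphi)=\Bigl\{e^{i\varphi}\frac{i-z}{i+z}:z\in\Delta^h\Bigr\},
\qquad
\Gamma^h(\varphi)=\{e^{i(\varphi+z)}:z\in\Delta^h\}.
$$
The most precise results known to us are collected in
\cite[Theorem 1.3]{BT}.

\begin{theorem}\label{known}
Suppose that $u$ is harmonic in $\D$ and tends to $0$ at every point
$e^{i\varphi}$ within $\Omega^h(\varphi)$. Then $u=0$ in each of the
following cases, where $c>0$, $0<\gamma<1$, and $r\to1-$.

{\rm (a) (Shapiro \cite{Sh})} $h=0$ and $M_r(u)=o((1-r)^{-2})$.

{\rm (b) (Borichev--Tomilov)} $h(t)=ct^3$ and
$\log^+M_r(u)=o((1-r)^{-1})$.

{\rm (c) (Wolf \cite{Wo})} $h(t)=ct$ and
$\log^+M_r(u)=o((1-r)^{-\pi/(2\arctan(1/c))})$.

{\rm (d) (Borichev--Tomilov)} $h(t)=t^\gamma$ and
$\log^+\log^+M_r(u)=o((1-r)^{\gamma-1})$.
\end{theorem}

For related results on subharmonic functions see \cite{Da,BC,BCT}. By
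\cite[Proposition 1.4]{BT}, the growth condition in (a) cannot be relaxed
when $h(t)=o(t^3)$, and in (b) and (c) the symbol $o$ cannot be replaced
by any positive constant. Part (d) is less precise: uniqueness is shown
there to fail for $\log^+\log^+M_r(u)\le k(1-r)^{\gamma-1}$ with some
unspecified $k$. Borichev and Tomilov ask for the general relation between
the approach domain and the critical growth, and offer
Theorem~\ref{known} as a partial answer.

Our answer is stated in terms of one conformal map. Put $h(t)=h(1)$ for
$t>1$, and
$$
G=\{x+iy:x>h(|y|)\}.
$$
Let $\Phi$ be the conformal map of $G$ onto the right half plane $\Pi$
which is real on $(0,\infty)$ and satisfies $\Phi(0)=\infty$, $\Phi(1)=1$,
$\Phi(\infty)=0$. Define
\begin{equation}\label{defW}
L_h(t)=|\Phi(h(t)+it)|,\qquad W_h(y)=\int_y^\infty L_h(t)\,\frac{dt}{t}.
\end{equation}
For small $t$, the number $1/L_h(t)$ is comparable to the harmonic measure
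of $\partial G\cap\{|\Im z|\le t\}$ in $G$ at the point $1$. We work with
the domains $\Gamma^h$, which give simpler constants, and return to
$\Omega^h$ in Remark~\ref{mobius}.

\begin{theorem}\label{main}
Let $h$ be an approach function such that
\begin{equation}\label{poly}
h(t)\ge t^N\quad\text{for some $N$ and all small $t>0$},
\end{equation}
and $\limsup_{t\to0}h(t)t^{-3}>0$. If $u$ is harmonic in $\D$,
\begin{equation}\label{lim}
\lim_{z\in\Gamma^h(\varphi),\,z\to e^{i\varphi}}u(z)=0,\qquad
\varphi\in[0,2\pi],
\end{equation}
and
\begin{equation}\label{growth}
\log^+M_r(u)=o\bigl(W_h(\log(1/r))\bigr),\qquad r\to1-,
\end{equation}
then $u=0$.
\end{theorem}

The theorem is sharp for each individual $h$.

\begin{proposition}\label{sharp}
For every approach function $h$ and every $\varepsilon>0$ there is a
harmonic function $u\ne0$ in $\D$ which satisfies \eqref{lim} and
$$
\log^+M_r(|u|)\le\varepsilon W_h(\log(1/r)),\qquad 0<r<1.
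$$
\end{proposition}

Thus the critical growth is known for every $h$ satisfying \eqref{poly}.
It is given by Shapiro's theorem if $h(t)=o(t^3)$, and by \eqref{growth}
otherwise. We do not treat the irregular functions which violate
\eqref{poly} and yet are not $o(t^3)$.

Under mild smoothness assumptions, $W_h$ can be computed.

\begin{proposition}\label{formula}
Let $h\in C^2(0,t_0]$ be an approach function, and let
$\theta=\arccot h'\in(0,\pi/2]$. Suppose that
$\int_0^{t_0}|\theta'|<\infty$ and $t\theta'(t)\to0$ as $t\to0$. Then, for
some $C>0$,
$$
L_h(t)\sim C\exp\Bigl(\frac\pi2\int_t^{t_0}\frac{d\tau}{\tau\theta(\tau)}\Bigr),
\qquad t\to0.
$$
In particular, for $c>0$ and $\ell=\log(1/y)$, the function $W_h(y)$ has
the following order of magnitude as $y\to0$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
h(t)&W_h(y)\\ \hline
ct^\gamma,\ 1<\gamma\le3& y^{-1}\\
ct/\log(e/t)& y^{-1}\ell^{\,2c/\pi}\\
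ct& y^{-\pi/(2\arctan(1/c))}\\
ct\log(e/t)& \ell^{\,\pi/(6c)-1}\exp(\pi c\,\ell^2/4)\\
ct^\gamma,\ 0<\gamma<1&
y^{1-\gamma}\exp\bigl(\frac{\pi c\gamma}{2(1-\gamma)}\,y^{\gamma-1}\bigr)
\end{array}
$$
\end{proposition}

The first and third lines give back parts (b) and (c) of
Theorem~\ref{known}. The last line strengthens part (d): it supplies both
the exact constant in the inner exponent and the exact power in front of
the exponential.

We turn to operators. Let $A$ be a closed operator on a complex Banach
space $X$ with $\sigma(A)\subset i\R$. Write $R(\lambda)=(\lambda-A)^{-1}$
and
$$
D(\alpha+i\beta)=R(\alpha+i\beta)-R(-\alpha+i\beta),\qquad\alpha>0.
$$
For a closed set $F\subset\R$, the spectral subspace $X(F)$ consists of
those $x$ for which $R(\cdot)x$ extends analytically to $\C\setminus iF$.
In \cite[Theorem 1.5]{BT} the descriptions \eqref{d1} and \eqref{d2} below
are proved for generators of $C_0$-groups with
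$\|T(t)\|\le M(1+|t|^a)$, where $a\le2$ and $a<2$ respectively. Whether
the restriction on $a$ is needed is left open in \cite[Remark 5.2]{BT}.
It is not needed.

\begin{theorem}\label{groups}
Let $A$ be as above, and suppose that, locally uniformly in $\beta\in\R$,
\begin{equation}\label{res}
\log^+\|R(\alpha+i\beta)\|=o(1/|\alpha|),\qquad\alpha\to0.
\end{equation}
This holds, in particular, if $A$ generates a $C_0$-group with
$\log^+\|T(t)\|=o(|t|^{1/2})$, $|t|\to\infty$. Then for every closed
$F\subset\R$,
\begin{equation}\label{d1}
X(F)=\{x\in X:\lim_{\alpha\to0+}D(\alpha+i\beta)x=0,\ \beta\in\R\setminus F\},
\end{equation}
where the limit may be taken either in norm or weakly. If, in addition,
$X$ is reflexive and $A$ has no eigenvalues, then
\begin{equation}\label{d2}
X(F)=\{x\in X:\sup_{0<\alpha\le1}\|D(\alpha+i\beta)x\|<\infty,\
\beta\in\R\setminus F\}.
\end{equation}
\end{theorem}

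\begin{proposition}\label{volterra}
For every $\varepsilon>0$ there is a bounded operator $A$ without
eigenvalues on a Hilbert space such that
$\|e^{tA}\|\le\exp(\varepsilon|t|^{1/2})$, $t\in\R$, and both \eqref{d1}
and \eqref{d2} fail.
\end{proposition}

The same threshold is familiar from Atzmon's work \cite{At} on operators
with one point spectrum.

The outline of our proof of Theorem~\ref{main} is that of \cite{Wo} and
\cite{BT}: a category argument, reflection, a $\log$-$\log$ theorem, and
the Phragm\'en--Lindel\"of principle. The main new ingredient is
Lemma~\ref{loglog}, a $\log$-$\log$ theorem for the majorant $W_h$ which
loses only an absolute constant factor. It replaces the estimate of Domar
\cite{Do} used in \cite{BT}. For earlier sharp forms of the
Levinson--Sj\"oberg $\log$-$\log$ theorem see Beurling \cite{Be} and
Matsaev and Sodin \cite{MS}.

Section~\ref{sproof} contains the proof of Theorem~\ref{main}, and
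Section~\ref{sex} those of Propositions~\ref{sharp} and \ref{formula}. A
local version and a maximum principle are given in Section~\ref{sloc}.
The results on operators are proved in Section~\ref{sop}.

\section{The proof of Theorem~\ref{main}}\label{sproof}

We write $L=L_h$ and $W=W_h$. In the first three lemmas $h$ is an
arbitrary approach function. Let $S=\{s+i\alpha:|\alpha|<\pi/2\}$ and
$$
g(w)=\Phi^{-1}(e^{-w}),\qquad Y(s,\alpha)=\Im g(s+i\alpha),\qquad
\eta(s)=Y(s,\pi/2).
$$
Since $G$ is a Jordan domain on the sphere, the map $g:S\to G$ extends to
a homeomorphism of the closures, with $g(-\infty)=0$. Also
$g(\bar w)=\overline{g(w)}$, and $g'>0$ on $\R$. The function $\eta$ is an
increasing homeomorphism of $\R$ onto $(0,\infty)$, and
\begin{equation}\label{Leta}
L(\eta(s))=e^{-s}.
\end{equation}
In particular, $L$ decreases.

\begin{lemma}\label{geom}
Let $s\in\R$ and $0<\alpha<\pi/2$.

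{\rm (i)} $Y(s,\alpha)$ is non-decreasing in $s$ and increasing in
$\alpha$. Moreover,
$$
0\le(\log g')'(s)\le1,\qquad
\Re g'(s+i\alpha)\ge\tfrac12g'(s)\cos\alpha.
$$

{\rm (ii)} $|g(s+i\alpha)-g(s)|\le4g'(s)$ and
$\frac12g'(s)\le\eta(s)\le4g'(s)$.

{\rm (iii)} We have
$$
\frac1{50}\Bigl(1-\frac{Y(s,\alpha)}{\eta(s-1)}\Bigr)\le\frac\pi2-\alpha
\le16\log\frac{\eta(s+256)}{Y(s,\alpha)}.
$$
\end{lemma}

\begin{proof}
Fix $\tau>0$ and let $q(w)=g(w+\tau)-g(w)$. Since $h$ is non-decreasing,
$\Re q$ and $\Im q$ are non-negative on the lines $\alpha=0$ and
$\alpha=\pi/2$. As $s\to-\infty$, we have $q\to0$. Near infinity $G$
coincides with a half plane, so reflection gives
$q(w)=a(e^\tau-1)e^w+o(1)$ as $s\to+\infty$, with $a>0$. By the minimum
principle, $\Re q,\Im q\ge0$ for $0<\alpha<\pi/2$. Dividing by $\tau$ and
letting $\tau\to0$, we get $0\le\arg g'\le\pi/2$ in this strip. The
bounded harmonic function $\arg g'$ vanishes on $\R$, and therefore
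$$
0\le\arg g'(s+i\alpha)\le\alpha.
$$
This gives the monotonicity of $Y$ and, by the Cauchy--Riemann equations
at $\alpha=0$, the bounds for $(\log g')'(s)$.

It also shows that $g'(w)$ and $e^{-w}g'(w)^2$ have positive real part in
$S$. By the Schwarz lemma, an analytic function $H$ in $S$ with $\Re H>0$
and $H(s)>0$ satisfies
$$
\tfrac12H(s)\cos\alpha\le\Re H(s+i\alpha)\le|H(s+i\alpha)|\le
2H(s)/\cos\alpha.
$$
Hence
$$
\tfrac12g'(s)\cos\alpha\le\Re g'(s+i\alpha)\le|g'(s+i\alpha)|
\le g'(s)\sqrt{2/\cos\alpha}.
$$
This completes (i). Since $\int_0^{\pi/2}\sqrt{2/\cos\alpha}\,d\alpha<4$,
integration in $\alpha$ gives (ii).

To prove (iii), put $\delta=\pi/2-\alpha$ and $Y=Y(s,\alpha)$. Integrating
$\Re g'$ over a rectangle in two ways, we obtain
\begin{equation}\label{fub}
\int_{s_1}^{s_2}\bigl(\eta(\sigma)-Y(\sigma,\alpha)\bigr)d\sigma
=\int_\alpha^{\pi/2}\Re\bigl(g(s_2+i\beta)-g(s_1+i\beta)\bigr)d\beta.
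\end{equation}
For $[s_1,s_2]=[s-1,s]$ the left side is at least $\eta(s-1)-Y$. By (i)
and (ii), the right side is at most
$9\delta g'(s)\le18e\,\delta\,\eta(s-1)$. This proves the first
inequality.

The second one is trivial if $\eta(s+256)>2Y$. Otherwise take
$[s_1,s_2]=[s,s+256]$, and note that $\eta(s_2)\le2\eta(s)$. The left side
of \eqref{fub} is at most $256(\eta(s_2)-Y)$. The integrand on the right
is at least
$$
256g'(s)-8g'(s_2)\ge64\eta(s)-16\eta(s_2)\ge16\eta(s_2).
$$
Thus $\delta\le16(1-Y/\eta(s_2))\le16\log(\eta(s_2)/Y)$.
\end{proof}

\begin{lemma}\label{weight}
{\rm (i)} $t_2L(t_2)\le8t_1L(t_1)$ for $0<t_1\le t_2$.

{\rm (ii)} $W(y)\le8L(y)$ for $y>0$, and $W(y)\ge c/y$ for $0<y\le1$, with
some $c>0$.

{\rm (iii)} $\Re\Phi(x+iy)\le C_1W(|y|)$ for $x+iy\in G$, $y\ne0$, where
$C_1$ is an absolute constant.

{\rm (iv)} For small $y>0$ there are numbers $d(y)\in(0,y/2]$ such that
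$$
W(y-d(y))\le W(y)+2,\qquad\log(1/d(y))=o(W(y)),\quad y\to0.
$$
\end{lemma}

\begin{proof}
The function $e^{-s}g'(s)$ does not increase, so (i) follows from
\eqref{Leta} and Lemma~\ref{geom}(ii). Part (ii) follows from (i) by
integration. If $x+iy=g(s+i\alpha)$ and $y>0$, then Lemma~\ref{geom}(iii)
and \eqref{Leta} give
$$
\Re\Phi(x+iy)=e^{-s}\cos\alpha\le16e^{-s}\int_y^{\eta(s+256)}\frac{dt}t
\le16e^{256}W(y),
$$
which is (iii).

Finally, $\eta$ is monotone and $\int_{-\infty}^0\eta\le4g(0)<\infty$.
Hence $s\eta(s)\to0$ as $s\to-\infty$, that is, $\log L(y)=o(1/y)$. In
view of (ii), the choice $d(y)=y/L(y/2)$ satisfies (iv).
\end{proof}

The next proof uses the Ahlfors--Carleman estimate
\cite[Theorem IV.6.1]{GM} in the following form. Let $U$ be a Jordan
domain on the sphere, $w_1\in U$, and $s<s_1=\Re w_1$. If
$U\cap\{\Re w=\sigma\}$ is an interval of length $l(\sigma)$ for
$s<\sigma<s_1$, then
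\begin{equation}\label{AC}
\omega(w_1,\partial U\cap\{\Re w\le s\},U)\le
\frac8\pi\exp\Bigl(-\pi\int_s^{s_1}\frac{d\sigma}{l(\sigma)}\Bigr),
\end{equation}
where $\omega$ denotes harmonic measure.

\begin{lemma}\label{loglog}
Let $v\ge0$ be continuous and subharmonic in
$\{x+iy:0<x<b,\ |y|<b\}$. If $v(x+iy)\le W(|y|)$ for $y\neq0$, then
$$
\limsup_{z\in G,\,z\to0}\frac{v(z)}{|\Phi(z)|}\le C_0,
$$
where $C_0$ is an absolute constant. Consequently, if
$\sup_xv(x+iy)=o(W(|y|))$ as $y\to0$, then $v(z)=o(|\Phi(z)|)$ as $z\to0$
in $G$.
\end{lemma}

\begin{proof}
We narrow the strip $S$ just enough to make the majorant integrable with
respect to harmonic measure. Choose $s_0$ such that $|g(w)|\le b/4$ for
$\Re w\le s_0$, and set
$$
U=\{s+i\alpha\in S:s<s_0,\ |Y(s,\alpha)|<\eta(s-2)\}.
$$
At the points $w=s+i\alpha\in S\setminus U$ with $s<s_0$ we already have
\begin{equation}\label{outside}
v(g(w))\le W(\eta(s-2))\le8e^{2-s}.
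\end{equation}

By Lemma~\ref{geom}(i), the vertical sections of $U$ have the form
$|\alpha|<\pi/2-\delta(s)$, with continuous $\delta(s)\in(0,\pi/2)$. By
Lemma~\ref{weight}(i), $1\le\eta(s+1)/\eta(s)\le8e$ for all $s$. Hence the
first inequality of Lemma~\ref{geom}(iii) gives
$$
\frac{\pi}{\pi-2\delta(\sigma)}\ge1+\frac2\pi\delta(\sigma)\ge
1+\kappa\log\frac{\eta(\sigma-1)}{\eta(\sigma-2)}
$$
with an absolute constant $\kappa>0$. Furthermore, for $s<s_1$,
$$
\int_s^{s_1}\log\frac{\eta(\sigma-1)}{\eta(\sigma-2)}\,d\sigma
=\int_{s_1-2}^{s_1-1}\log\eta-\int_{s-2}^{s-1}\log\eta
\ge\log\frac{\eta(s_1-2)}{8e\,\eta(s-2)}.
$$
Fix $w_1\in U$, and put $s_1=\Re w_1$, $t_1=\eta(s_1-2)$,
$\mu=\omega(w_1,\cdot,U)$. Given $0<t<t_1$, write $t=\eta(s-2)$, so that
$L(t)=e^{2-s}$. Then \eqref{AC} yields
$$
\mu\{w:\eta(\Re w-2)\le t\}\le
\frac{Ce^{-s_1}}{L(t)}\Bigl(\frac t{t_1}\Bigr)^\kappa
$$
with an absolute constant $C$. By \eqref{defW} and Fubini's theorem,
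\begin{equation}\label{int}
\int_{\partial U}W(\eta(\Re w-2))\,d\mu(w)\le
W(t_1)+Ce^{-s_1}\int_0^{t_1}\Bigl(\frac t{t_1}\Bigr)^\kappa\frac{dt}t
\le C_0e^{-s_1},
\end{equation}
where $C_0=8e^2+C/\kappa$.

For $0<\tau\le b/2$ the function $v_\tau(w)=v(g(w)+\tau)$ is subharmonic
in $U$, and is continuous and bounded on $\overline U$. A real translation
does not change imaginary parts, so $v_\tau(w)\le W(\eta(\Re w-2))$ on the
two long sides of $U$. On the side $\Re w=s_0$, compactness gives
$v_\tau\le C(v)$, with $C(v)$ independent of $\tau$. Thus \eqref{int}
implies $v_\tau(w_1)\le C(v)+C_0e^{-s_1}$. Let $\tau\to0$. Since
$|\Phi(g(w))|=e^{-\Re w}$, this and \eqref{outside} prove the first
assertion. For the second, apply the first to $v/\varepsilon$ with a
smaller $b$.
\end{proof}

We can now solve the local problem at an endpoint of an interval on which
$u$ vanishes. Case (B) is needed only in Section~\ref{sloc}.

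\begin{lemma}\label{reduced}
Let $h$ satisfy \eqref{poly}. Let $u$ be real and harmonic in
$Q=\{x+iy:|x|<b,\ 0<y<b\}$, let $u$ extend continuously by zero to
$(0,b)$, and let
$$
\log^+\sup_{|x|<b}|u(x+iy)|=o(W(y)),\qquad y\to0.
$$
Assume one of the following conditions:

{\rm (A)} $\limsup_{t\to0}h(t)t^{-3}>0$, and $u(z)\to0$ as $z\to0$ in
$\Delta^h$;

{\rm (B)} $\limsup_{t\to0}h(t)t^{-3}=\infty$, and $u$ is bounded in
$\Delta^h$ near $0$.

\noindent Then $u$ is bounded near $0$ in $Q\cap\{x>0\}$.
\end{lemma}

\begin{proof}
We may take $N\ge3$ to be an integer. Let $f$ be analytic in $Q$ with
$\Im f=u$. By reflection, $f$ extends to $\{0<x<b,\ |y|<b\}$, with
$f(\bar z)=\overline{f(z)}$. We use repeatedly the estimate
\begin{equation}\label{grad}
|f'(z)|\le\frac2\rho\sup_{|\zeta-z|<\rho}|u(\zeta)|.
\end{equation}

\emph{Step 1. Growth in $G$.} Taking $\rho=d(y)$ from
Lemma~\ref{weight}(iv), we obtain
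\begin{equation}\label{fprime}
|f'(x+iy)|\le e^{m(y)},\qquad |x|\le b/2,\quad 0<y\le b/2,
\end{equation}
where $m(y)=o(W(y))$. Since $W$ is decreasing and $W(0+)=\infty$, we may
take $m\ge1$ non-increasing. Integration along vertical lines gives
$\log^+|f(x+iy)|=o(W(|y|))$, uniformly in $0<x<b/2$. By
Lemma~\ref{loglog},
\begin{equation}\label{mintype}
\log^+|f(z)|=o(|\Phi(z)|),\qquad z\in G,\ z\to0.
\end{equation}

\emph{Step 2. Growth on $\partial G$.} For small $y>0$ join the points
$iy$ and $h(y)+iy$ to $i(y+h(y))$ by the segments
$$
iy+i\tau\quad\text{and}\quad h(y)+iy+(i-1)\tau,\qquad0\le\tau\le h(y).
$$
On both segments, the disc of radius $\tau$ about the point with parameter
$\tau$ lies in $\Delta^h$ and close to $0$. By \eqref{grad},
\eqref{fprime} and Lemma~\ref{weight}(ii),
\begin{equation}\label{cross}
\begin{split}
|f(h(y)+iy)-f(iy)|&\le C\int_0^1\min(\tau^{-1},e^{m(y)})\,d\tau\\
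&=C(1+m(y))=o(L(y)).
\end{split}
\end{equation}
Next, the disc of radius $\min(h(t/2),t/2)$ about $it$ lies in $\Delta^h$
for small $t$. Hence \eqref{poly} gives $f'(it)=O(t^{-N})$. As
$1/y=O(L(y))$, it follows that
\begin{equation}\label{bdry}
f(h(y)+iy)=O(L(y)^N),\qquad y\to0.
\end{equation}

Choose $t_n\to0$ such that $h(t_n/2)t_n^{-3}$ stays away from zero in case
(A), and tends to infinity in case (B). In both cases \eqref{grad}, with
$\rho=\min(h(t_n/2),t_n/2)$, gives $f'(it)=o(t_n^{-3})$ uniformly for
$t_n\le t\le64t_n$. Put $T_n=L(t_n)$, so that $1/t_n=O(T_n)$. If
$T_n/8\le L(y)\le T_n$, then $t_n\le y\le64t_n$ by Lemma~\ref{weight}(i).
Together with \eqref{cross}, this shows that
\begin{equation}\label{osc}
\sup\bigl\{|f(h(y)+iy)-f(it_n)|:T_n/8\le L(y)\le T_n\bigr\}=o(T_n^2).
\end{equation}

\emph{Step 3. The polar part.} For large $r_0$ the function
$H=f\circ\Phi^{-1}$ is analytic in $\Pi\cap\{|\zeta|>r_0\}$, continuous up
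to the boundary, and real on the real axis. For small $y>0$ we have
$H(-iL(y))=f(h(y)+iy)$. By \eqref{mintype}, \eqref{bdry} and the
Phragm\'en--Lindel\"of principle, $H(\zeta)=O(|\zeta|^N)$. We now separate
the polar part of $H$ by reflection, much as in \cite[Section 4]{BCT}.

The function $\Im H(i\tau)$, $|\tau|\ge r_0$, is bounded and odd. Extend
it to a continuous odd function on the whole axis. Let $H_0$ be the
analytic function in $\Pi$ with $H_0(1)=0$ whose imaginary part is the
Poisson integral of this extension. Then $H_0$ is real on $(0,\infty)$.
Since $\Im H_0$ is bounded, the $L^2$ estimate for conjugate functions
gives
\begin{equation}\label{L2}
\int_\R\frac{|H_0(i\tau)|^2}{1+\tau^2}\,d\tau<\infty.
\end{equation}
By reflection, $H-H_0$ extends analytically to $\{|\zeta|>r_0\}$. Its
imaginary part is $O(|\zeta|^N)$, so it has at most a pole at infinity. It
is real on both axes, and hence even. Thus
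$$
H(\zeta)=P(\zeta^2)+H_0(\zeta)+O(1),\qquad\zeta\to\infty,
$$
for some polynomial $P$.

By \eqref{L2}, for large $n$ there are $\tau_n\in[T_n/8,T_n/4]$ and
$\tau_n'\in[T_n/2,T_n]$ such that $|H_0(-i\tau_n)|\le T_n$ and
$|H_0(-i\tau'_n)|\le T_n$. Now \eqref{osc} gives
$$
P(-(\tau_n')^2)-P(-\tau_n^2)=o(T_n^2),
$$
which forces $P$ to be constant. Therefore $\Im H$ is bounded at infinity,
that is, $u$ is bounded near $0$ in $Q\cap G$. The remaining points of
$Q\cap\{x>0\}$ near $0$ belong to $\Delta^h$.
\end{proof}

The last ingredient is Wolf's category argument \cite{Wo}. Let $I$ be an
open interval, and let $u$ be a complex harmonic function in
$I\times(0,1)$. Call $x\in I$ \emph{regular} if $u$ is bounded near $x$.
Suppose that for some $K\ge0$,
\begin{equation}\label{vert}
\limsup_{y\to0+}|u(x+iy)|\le K,\qquad x\in I.
\end{equation}
Fatou's theorem and the Poisson representation in a half disc show that
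\begin{equation}\label{fatou}
\limsup_{z\to x}|u(z)|\le K\quad\text{at every regular point }x.
\end{equation}
For this it is enough to have \eqref{vert} almost everywhere near $x$.

\begin{lemma}\label{baire}
Assume \eqref{vert}. Suppose that $u$ is bounded in $(a,b)\times(0,1/2)$
whenever $[a,b]\subset I$ and all points of $(a,b)$ are regular. Then all
points of $I$ are regular.
\end{lemma}

\begin{proof}
The set $\Sigma$ of non-regular points is closed in $I$. It is the union
of the relatively closed sets
$$
\Sigma_n=\{x\in\Sigma:|u(x+iy)|\le n\text{ for }0<y\le1/2\}.
$$
If $\Sigma\ne\emptyset$, Baire's theorem provides $n$ and $[a,b]\subset I$
with $\Sigma\cap(a,b)\ne\emptyset$ and $\Sigma\cap[a,b]\subset\Sigma_n$.
Put $E=(\Sigma\cap[a,b])\cup\{a,b\}$. For some $K'\ge K$ we have
$|u|\le K'$ on $E\times(0,1/2]$ and on $[a,b]\times\{1/2\}$.

Let $J$ be a component of $[a,b]\setminus E$. By assumption, $u$ is
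bounded in $J\times(0,1/2)$. By \eqref{fatou} and the maximum principle
with two exceptional boundary points, $|u|\le K'$ there. Thus $|u|\le K'$
in $[a,b]\times(0,1/2]$, which contradicts $\Sigma\cap(a,b)\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $y>0$ be small, $r=e^{-y}$, and $\rho=e^{-y+d(y)}$. Harnack's
inequality for $M_\rho(u)-u$ in the disc $|z|<\rho$ gives
$$
M_r(|u|)\le\frac C{d(y)}\max(1,M_\rho(u)),
$$
where $C$ depends only on $u(0)$. By Lemma~\ref{weight}(iv), condition
\eqref{growth} therefore holds with $M_r(|u|)$ in place of $M_r(u)$.

The function $u_1(z)=u(e^{iz})$ satisfies \eqref{vert} on $I=\R$ with
$K=0$. If all points of a bounded interval $(a,b)$ are regular, then $u_1$
extends continuously by zero to $(a,b)$. Lemma~\ref{reduced}(A), applied
to $u_1(a+z)$ and $u_1(b-\bar z)$, shows that $u_1$ is bounded in
$(a,b)\times(0,1/2)$. By Lemma~\ref{baire} and \eqref{fatou}, $u$ has
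unrestricted limit $0$ at every point of the unit circle. Hence $u=0$.
\end{proof}

\section{Examples}\label{sex}

\begin{proof}[Proof of Proposition~\ref{sharp}]
As in \cite[Section 3]{BT} and \cite[Appendix]{BCT}, we cut off a rapidly
growing analytic function and correct it by solving a $\bar\partial$
equation. Here the cut is made along level lines of $\Re\Phi$, so no
smoothness of $h$ is needed.

For $s\le0$, Lemma~\ref{geom}(i) gives
$|g'(s+i\alpha)|\ge\frac12g'(0)e^s\cos\alpha$. Since
$(\Phi'\circ g)g'=-\Phi\circ g$, this means that
\begin{equation}\label{Phiprime}
|\Phi'|\le C|\Phi|^3/\Re\Phi\qquad\text{where }|\Phi|\ge1.
\end{equation}
Choose $r_0\ge1$ such that $|\Phi(z)|\ge r_0$ implies $|z|<1/2$. Take a
smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,r_0]$ and to
$1$ on $[r_0+1,\infty)$. With $C_1$ from Lemma~\ref{weight}(iii), put
$$
f_0=\chi(\Re\Phi)\,\Phi^{-3}\exp(\varepsilon\Phi/C_1)\quad\text{in }G,
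\qquad f_0=0\quad\text{outside }G.
$$
This function is smooth in $\C\setminus\{0\}$, vanishes on $\Delta^h$ and
for $|z|\ge1/2$, and is unbounded on $(0,1)$. Moreover,
$$
f_0(\bar z)=\overline{f_0(z)},\qquad
|f_0(x+iy)|\le e^{\varepsilon W(y)},\quad y>0.
$$
By \eqref{Phiprime}, the function
$$
\psi=\bar\partial f_0=\tfrac12\chi'(\Re\Phi)\,\overline{\Phi'}\,
\Phi^{-3}\exp(\varepsilon\Phi/C_1)
$$
(equal to zero outside $G$) is bounded in $\C\setminus\{0\}$, and
$\psi(\bar z)=\overline{\psi(z)}$. Hence the area integral
$$
f_1(z)=\frac1{2\pi}\int_{|\zeta|<1}\psi(\zeta)\cot\frac{z-\zeta}2\,dm_2(\zeta)
$$
is bounded, continuous and $2\pi$-periodic in $\C$, and real on $\R$. The
periodic function
$$
f(z)=\sum_{k\in\mathbb Z}f_0(z+2\pi k)-f_1(z)
$$
is analytic in $\C\setminus2\pi\mathbb Z$, non-constant, and bounded for
$\Im z\ge1$. So, for $c>0$, the formula $u(e^{iz})=c\Im f(z)$ defines a
harmonic function $u\ne0$ in $\D$.

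At the points of $\R\setminus2\pi\mathbb Z$ the function $\Im f$ is
continuous and vanishes. In $\Delta^h$ near $0$ we have
$\Im f=-\Im f_1$, which tends to $0$ at the origin. This proves
\eqref{lim}. Finally,
$$
|u(e^{i(x+iy)})|\le c\bigl(e^{\varepsilon W(y)}+\|f_1\|_\infty\bigr)
\le e^{\varepsilon W(y)}
$$
if $c$ is small.
\end{proof}

To compute $L_h$ we use the Teichm\"uller--Wittich theorem
\cite[Chapter V, \S6]{LV}. It states that if $q$ is a quasiconformal map
of $\D$ into $\C$ with $q(0)=0$, and its complex dilatation satisfies
$\int_\D|\mu_q(\zeta)||\zeta|^{-2}dm_2(\zeta)<\infty$, then
$|q(\zeta)/\zeta|$ has a finite positive limit at $0$.

\begin{proof}[Proof of Proposition~\ref{formula}]
We may decrease $t_0$. Define $t=t(s)\in(0,t_0]$ for $s\le0$ by
$$
s=-\frac\pi2\int_t^{t_0}\frac{d\tau}{\tau\theta(\tau)},
\qquad\text{so that}\quad t'=\frac2\pi\,t\,\theta(t).
$$
The function $B(\theta,p)=(e^{i\theta p}-\cos\theta)/\sin\theta$ is smooth
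on $[0,\pi/2]\times[-1,1]$. We parametrize the circular arcs orthogonal to
$\partial G$ at the points $h(t)\pm it$ by
$$
Z(s+i\alpha)=h(t)+tB(\theta(t),p),\qquad t=t(s),\quad p=2\alpha/\pi.
$$
Since $h'=\cot\theta$, we have
$$
\partial_sZ=t'\Bigl(\frac{e^{i\theta p}}{\sin\theta}
+t\theta'(t)\,\partial_\theta B\Bigr),\qquad
\partial_\alpha Z=it'\,\frac{e^{i\theta p}}{\sin\theta}.
$$
Thus, for small $t_0$, the map $Z$ is an orientation preserving local
diffeomorphism of the half strip $S_-=S\cap\{s<0\}$, and
$$
|\mu_Z|\le Ct\,\theta(t)|\theta'(t)|\le\frac12,\qquad
\int_{S_-}|\mu_Z|\,dm_2\le C'\int_0^{t_0}|\theta'(t)|\,dt<\infty.
$$

Put $Z(-\infty)=0$. Then $Z$ maps $\partial S_-\cup\{-\infty\}$
homeomorphically onto the Jordan curve formed by
$\partial G\cap\{|y|\le t_0\}$ and a circular crosscut of $G$. By the
degree argument, $Z$ is a homeomorphism of $S_-$ onto the interior of this
curve. Consequently $q(\zeta)=1/\Phi(Z(\log\zeta))$ is a quasiconformal
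map of $\D\cap\Pi$ into $\Pi$, which sends the diameter $(-i,i)$
homeomorphically into $i\R$, with $q(0)=0$. Reflect $q$ and apply the
Teichm\"uller--Wittich theorem at the points $\zeta=ie^s$. We get
$L(t(s))\sim Ce^{-s}$, as required.

The five functions in the table satisfy the hypotheses. The entries follow
by integration, using the expansions
$$
\frac{\pi}{2\arccot p}=1+\frac{2p}\pi+O(p^2),\quad p\to0;\qquad
\frac1{\arccot p}=p+\frac1{3p}+O(p^{-3}),\quad p\to\infty.
$$
For instance, if $h(t)=ct^\gamma$ with $0<\gamma<1$, then
$1/\theta(t)=c\gamma t^{\gamma-1}+O(t^{1-\gamma})$. Hence
$L(t)\asymp\exp(kt^{\gamma-1})$ with $k=\pi c\gamma/(2(1-\gamma))$, and
$W(y)\asymp y^{1-\gamma}\exp(ky^{\gamma-1})$.
\end{proof}

\begin{remark}\label{mobius}
We have $(i-z)/(i+z)=e^{2i\arctan z}$, and
$$
2\arctan z=2x(1+O(|z|^2))+2iy(1+O(|z|^2)),\qquad z=x+iy\to0,
$$
with real error terms. So near its vertex $\Omega^{ct^3}(\varphi)$
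contains $\Gamma^{ct^3/5}(\varphi)$, and $\Omega^{ct}(\varphi)$ contains
$\Gamma^{h}(\varphi)$, where $h(t)=ct-t^2$ for small $t$. Thus
Theorem~\ref{main} and Proposition~\ref{formula} imply parts (b) and (c)
of Theorem~\ref{known} as stated.

For $0<\gamma<1$, the domain $\Omega^{t^\gamma}(\varphi)$ lies, near its
vertex, between $\Gamma^{c_1t^\gamma}(\varphi)$ and
$\Gamma^{c_2t^\gamma}(\varphi)$ whenever $c_1<2^{1-\gamma}<c_2$. Hence the
growth condition of Theorem~\ref{known}(d) can be weakened to
$$
\limsup_{r\to1-}\,(1-r)^{1-\gamma}\log^+\log^+M_r(u)<
\frac{\pi\gamma}{2^\gamma(1-\gamma)}.
$$
By Proposition~\ref{sharp}, no larger constant is admissible.
\end{remark}

\section{A local version of Theorem~\ref{main} and a maximum principle}
\label{sloc}

The following statement extends Theorems 4.1(b)--(d) and 4.2(b) of
\cite{BT}.

\begin{theorem}\label{local}
Let $h$ be an approach function satisfying \eqref{poly}. Let $I$ be an
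open interval, and let $u$ be a complex harmonic function in
$I\times(0,1)$ such that
$$
\log^+\sup_{x\in I}|u(x+iy)|=o(W_h(y)),\qquad y\to0.
$$

{\rm (a)} Suppose that $\limsup_{t\to0}h(t)t^{-3}>0$, and that $u$ tends
to $0$ at every $x\in I$ within $x+\Delta^h$. Then $u$ extends
continuously by zero to $I$.

{\rm (b)} Suppose that $\limsup_{t\to0}h(t)t^{-3}=\infty$, and that
$$
\limsup_{z\in x+\Delta^h,\,z\to x}|u(z)|\le1,\qquad x\in I.
$$
Then $\limsup_{z\to x}|u(z)|\le1$ for every $x\in I$.
\end{theorem}

\begin{proof}
By \eqref{fatou}, it suffices to check the hypothesis of
Lemma~\ref{baire}. Let $[a,b]\subset I$, and let all points of $(a,b)$ be
regular. Then $u$ has vertical limits $u^*$ almost everywhere on $(a,b)$,
with $u^*=0$ in case (a) and $|u^*|\le1$ in case (b). Let $u_0$ be the
Poisson integral of $u^*\mathbf 1_{(a,b)}$. By \eqref{fatou}, $u-u_0$
extends continuously by zero to $(a,b)$. Apply Lemma~\ref{reduced} to its
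real and imaginary parts at $a$ and, after a reflection, at $b$. It
follows that $u-u_0$, and hence $u$, is bounded in $(a,b)\times(0,1/2)$.
\end{proof}

Combined with the first paragraph of the proof of Theorem~\ref{main}, part
(b) gives a maximum principle in the disc. If $h$ is as in (b), $u$
satisfies \eqref{growth}, and $\limsup|u|\le1$ at every $e^{i\varphi}$
within $\Gamma^h(\varphi)$, then $|u|\le1$ in $\D$.

\begin{remark}
Lemma~\ref{baire} involves only vertical segments, and
Lemma~\ref{reduced} is applied at one point at a time. So in
Theorems~\ref{main} and \ref{local} the function $h$ may depend on the
boundary point in an arbitrary way, provided that each of the functions
used satisfies the hypotheses, including the growth condition.
\end{remark}

\section{An application to operator groups}\label{sop}

In \cite{BT} the convergence of $D(\alpha+i\beta)x$ is first extended to
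an approach domain of width $\alpha^{a+1}$. The bound $a\le2$ then comes
from the exponent $3$ in Theorem~\ref{known}(b). We use the resolvent
identity differently, to bound the two terms of $D$ separately, and apply
the following continuation lemma.

\begin{lemma}\label{wedge}
Let $I$ be an open interval, and let $f$ be analytic in
$\{x+iy:x\in I,\ 0<|y|<1\}$, with
$$
\log^+\sup_{x\in I}|f(x+iy)|=o(1/|y|),\qquad y\to0.
$$
Suppose that for every $x\in I$,
$$
f(x+iy)=O(1/|y|),\qquad f(x+iy)-f(x-iy)\to0,\qquad y\to0,
$$
with no uniformity in $x$. Then $f$ extends analytically across $I$.
\end{lemma}

\begin{proof}
The harmonic function $u(z)=f(z)-f(\bar z)$ satisfies \eqref{vert} with
$K=0$. Suppose that all points of an open interval $J\subset I$ are
regular for $u$. By \eqref{fatou} and reflection, $u$ is harmonic across
$J$, so $f'=\partial u$ is analytic across $J$. On each side of $J$, the
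function $f$ differs by a constant from a fixed primitive of $f'$. The two
constants agree, since $u=0$ on $J$. Thus $f$ is analytic across $J$, and
it remains to check the hypothesis of Lemma~\ref{baire}.

Let $J=(a,b)$ be as above, with $[a,b]\subset I$. For $h=0$ we have
$G=\Pi$, $\Phi(z)=1/z$ and $W(y)=1/y$. Hence Lemma~\ref{loglog} gives
$\log^+|f(a+z)|=o(1/|z|)$ as $z\to0$ in $\Pi$. The function $zf(a+z)$ is
bounded on the imaginary axis near $0$. By the Phragm\'en--Lindel\"of
principle, it is bounded in a small right half disc. Therefore
$u(a+z)=O(1/|z|)$ in the upper half of this half disc, and $u(a+z)$ is
bounded on the boundary of this quarter disc away from the vertex. The
critical exponent for a right angle is $2$, so $u(a+z)$ is bounded in the
quarter disc. The point $b$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Suppose first that $A$ generates a group with
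$\|T(t)\|\le C_\varepsilon\exp(\varepsilon|t|^{1/2})$ for every
$\varepsilon>0$. Then $\sigma(A)\subset i\R$ and
$$
\|R(\alpha+i\beta)\|\le C_\varepsilon\int_0^\infty
e^{-|\alpha|t+\varepsilon\sqrt t}\,dt\le
\frac{2C_\varepsilon}{|\alpha|}\exp\frac{\varepsilon^2}{2|\alpha|},
$$
so \eqref{res} holds.

Now assume only \eqref{res}. If $x\in X(F)$ and $\beta\notin F$, then
$D(\alpha+i\beta)x\to0$ in norm. Conversely, let $D(\alpha+i\beta)x\to0$
weakly for every $\beta\notin F$. Put $x_1=R(1)x$, and consider the
bounded operators
$$
B(\lambda)=(\lambda-A)R(1)=\mathrm{Id}+(\lambda-1)R(1),\qquad\lambda\in\C.
$$
We have $D(\alpha+i\beta)=-2\alpha R(\alpha+i\beta)R(-\alpha+i\beta)$, and
$B(\lambda)R(\lambda)=R(1)$ for $\lambda\notin i\R$. Hence
\begin{equation}\label{key}
B(\mp\alpha+i\beta)D(\alpha+i\beta)x=-2\alpha R(\pm\alpha+i\beta)x_1.
\end{equation}
For $\beta\notin F$ the left side is bounded as $\alpha\to0+$. Also
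$D(\alpha+i\beta)x_1=R(1)D(\alpha+i\beta)x\to0$ weakly. Thus, for every
$x^*\in X^*$, the function $f(z)=\langle R(iz)x_1,x^*\rangle$ satisfies
the hypotheses of Lemma~\ref{wedge} on each bounded open interval disjoint
from $F$. So $\langle R(\cdot)x_1,x^*\rangle$ extends analytically to
$\C\setminus iF$.

We pass to the vector function as in \cite{BT}. Let $U$ be a closed disc
in $\C\setminus iF$. The difference quotients of $R(\cdot)x_1$ on
$U\setminus i\R$ are weakly bounded, and hence bounded. So $R(\cdot)x_1$
extends continuously to $U$. The extension is weakly analytic, and hence
analytic, in the interior of $U$. Thus $x_1\in X(F)$, and the identity
$R(\lambda)x=x_1+(1-\lambda)R(\lambda)x_1$ gives $x\in X(F)$. This proves
\eqref{d1} for both topologies.

For \eqref{d2} we follow \cite[Lemma 5.1(iii)]{BT}. Suppose that
$D(\alpha+i\beta)x$ is bounded for $0<\alpha\le1$, and that
$D(\alpha_n+i\beta)x\to x_0$ weakly for some $\alpha_n\to0+$. By
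\eqref{key},
$$
B(\alpha_n+i\beta)B(-\alpha_n+i\beta)D(\alpha_n+i\beta)x
=-2\alpha_nR(1)x_1\to0,
$$
so $B(i\beta)^2x_0=0$. Since $A$ has no eigenvalues, $x_0=0$. By
reflexivity, $D(\alpha+i\beta)x\to0$ weakly as $\alpha\to0+$. Hence
\eqref{d2} follows from the weak form of \eqref{d1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{volterra}]
Let $(Vx)(s)=\int_0^sx(\tau)\,d\tau$ be the Volterra operator on
$X=L^2(0,1)$, and let $A=icV$, where $c=\varepsilon^2/4$. Then
$\sigma(A)=\{0\}$, and $A$ has no eigenvalues. Since $\|V^n\|\le1/n!$,
$$
\|e^{tA}\|\le\sum_{n\ge0}\frac{(c|t|)^n}{(n!)^2}\le
\exp(\varepsilon|t|^{1/2}).
$$
The Neumann series gives
$(R(\lambda)\mathbf1)(s)=\lambda^{-1}e^{ics/\lambda}$, so
$\|R(\alpha)\mathbf1\|=1/|\alpha|$ for real $\alpha\ne0$. Take
$x=A^2\mathbf1\ne0$. From $R(\lambda)A^2=\lambda^2R(\lambda)-\lambda-A$ we
obtain
$$
\|D(\alpha)x\|=\|\alpha^2D(\alpha)\mathbf1-2\alpha\mathbf1\|\le4\alpha.
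$$
For $\beta\ne0$ we have $D(\alpha+i\beta)x\to0$ because
$i\beta\notin\sigma(A)$. Thus $x$ belongs to the right sides of \eqref{d1}
and \eqref{d2} with $F=\emptyset$, whereas $X(\emptyset)=\{0\}$ by
Liouville's theorem.
\end{proof}

\end{document}
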